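\documentclass[10pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Var}{Var}

\title[Fractional coloring of uncrowded hypergraphs]{A short proof of the sharp fractional coloring bound for uncrowded hypergraphs}
\author{Claude}
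\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dhawan, Li, Methuku, Vo, and Yuan proved that, for fixed $k\ge2$ and $g\ge5$, the supremum of the fractional chromatic number over $k$-uniform $d$-degenerate hypergraphs of girth at least $g$ is
\[
(1+o_d(1))\left((k-1)\,\frac{d}{\log d}\right)^{\frac1{k-1}}.
\]
The upper bound is also due to Yu and Zhang. We give a short, elementary proof of the whole theorem, including its polynomial-time sampling algorithm.

For the upper bound, we replace the evolving vertex weights of earlier proofs by lists of coin flips of a fixed length. The lists at the other vertices of the edges ending at any given vertex turn out to be exactly independent. This yields a closed formula for each inclusion probability, and no martingale analysis is needed.

For the lower bound, we build a random hypergraph in layers of equal total weight. Once an independent set is too heavy on the first few layers, it can take very little from the next one, so its weight is bounded by a two-case induction. Short cycles are handled by a direct count.
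\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A hypergraph $\cH$ is \emph{$k$-uniform} if all of its edges have size $k$, and a set of vertices is \emph{independent} if no edge lies inside it. The \emph{fractional chromatic number} $\chi_f(\cH)$ is the least value of $\sum_I\lambda_I$ over nonnegative numbers $\lambda_I$, indexed by the independent sets, such that $\sum_{I\ni v}\lambda_I\ge1$ for each vertex $v$. For $\ell\ge2$, an \emph{$\ell$-cycle} consists of distinct vertices $x_1,\dots,x_\ell$ and distinct edges $e_1,\dots,e_\ell$ with $x_i,x_{i+1}\in e_i$, where $x_{\ell+1}=x_1$. The \emph{girth} is the least length of a cycle. Hypergraphs of girth at least $3$ are called \emph{linear}, and those of girth at least $5$ are called \emph{uncrowded}.

Ajtai, Koml\'os, Pintz, Spencer, and Szemer\'edi~\cite{AKPSS} showed that a $k$-uniform uncrowded hypergraph of maximum degree $\Delta$ has an independent set of density $\Omega_k\bigl(((\log\Delta)/\Delta)^{1/(k-1)}\bigr)$. The leading constant can be taken to be $(k-1)^{-1/(k-1)}-o(1)$. For graphs this is due to Shearer~\cite{Shearer}, with a coloring version by Kim~\cite{Kim}. For $k\ge3$, see the recent papers of Dhawan, Methuku, and Vo~\cite{DMV} and of Yu and Zhang~\cite{YZind}.

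Degeneracy is a much weaker constraint than maximum degree. A hypergraph is \emph{$d$-degenerate} if its vertices can be ordered so that each is the last vertex of at most $d$ edges. Triangle-free $d$-degenerate graphs may require $d+1$ colors (see~\cite{AKS}), but Martinsson and Steiner~\cite{MS} proved that their fractional chromatic number is at most $(4+o(1))d/\log d$. Dhawan~\cite{Dhawan} obtained an analogue for hypergraphs of girth at least $4$. Allen, Dhawan, and Noel~\cite{ADN} then lowered the constant to $1$ for $C_4$-free graphs, and showed that no fixed lower bound on the girth allows a smaller one. Kuang, Lin, and Wang~\cite{KLW} have since extended that upper bound to $K_{t,t}$-free graphs.

\subsection{Main results}

Our subject is the main theorem of Dhawan, Li, Methuku, Vo, and Yuan~\cite[Theorem~1.5]{DLMVY}, which determines the constant in every uniformity. The upper bound on $\chi_f$ was found independently by Yu and Zhang~\cite{YZ}, whose result also allows $3$-cycles. Throughout, we write
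\[
r\coloneqq k-1\qquad\text{and}\qquad a=a_{k,d}\coloneqq\left(\frac{\log d}{rd}\right)^{1/r}.
\]

\begin{theorem}[Dhawan--Li--Methuku--Vo--Yuan~\cite{DLMVY}]\label{thm: main}
Fix an integer $k\ge2$ and a real number $\eps>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{item: ub} If $d$ is large enough in terms of $k$ and $\eps$, then $\chi_f(\cH)\le(1+\eps)/a$ for all $k$-uniform $d$-degenerate uncrowded hypergraphs $\cH$. Furthermore, if $\cH$ has $n$ vertices, one can sample in time $\mathrm{poly}(n,d)$ an independent set that contains each vertex with probability at least $(1-\eps)a$.
\item\label{item: lb} Let $g\ge2$. If $d$ is large enough, and $n$ is large enough in terms of $k,\eps,g,d$, then some $k$-uniform $d$-degenerate hypergraph $\cH$ with $n$ vertices and girth at least $g$ has $\chi_f(\cH)\ge(1-\eps)/a$.
\end{enumerate}
\end{theorem}

We give a new proof of each part. The only tools we quote are the inequalities of Markov, Chebyshev, and Hoeffding, and the last two are applied only to binomial random variables. The proof of~\ref{item: ub} computes the inclusion probabilities exactly (Proposition~\ref{prop: exact}), and the proof of~\ref{item: lb} works for every $d>e^{k-1}$, regardless of $\eps$ and $g$.

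\subsection{Notation and terminology}

Logarithms are natural. Given a vertex ordering, the last two vertices of an edge are its \emph{penultimate} and \emph{final} vertices, and $E_v$ denotes the set of edges with final vertex $v$. A $\Ber(p)$ bit equals $1$ with probability $p$ and $0$ otherwise. Hoeffding's inequality~\cite{Hoeffding} states that
\begin{equation}\label{eq: hoeffding}
\pr\bigl(\Bin(s,\theta)\ge(\theta+\delta)s\bigr)\le e^{-2\delta^2s}\qquad\text{for all }\delta>0.
\end{equation}

We use two immediate consequences of the definition of $\chi_f$. First, if a random independent set contains each vertex with probability at least $\beta$, then dividing its distribution by $\beta$ shows that $\chi_f(\cH)\le1/\beta$. Second, let $w\colon V(\cH)\to(0,\infty)$ and write $w(S)\coloneqq\sum_{v\in S}w(v)$. Every feasible $\lambda$ has $w(V(\cH))\le\sum_I\lambda_Iw(I)$, and so
\begin{equation}\label{eq: dual}
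\chi_f(\cH)\ge\frac{w(V(\cH))}{\max\{w(I):I\text{ is independent in }\cH\}}.
\end{equation}

\subsection{Organization of the paper}

Section~\ref{section: overview} explains the ideas and their relation to earlier work. The two parts of Theorem~\ref{thm: main} are proved in Sections~\ref{section: upper} and~\ref{section: lower}, neither of which relies on the overview. Section~\ref{section: remarks} discusses the scope of the method.

\section{Proof overview}\label{section: overview}

\subsection{Upper bound}

The procedures in~\cite{MS,Dhawan,ADN,DLMVY,YZ,KLW} share a common design. They scan the vertices in a degeneracy ordering and select each with a probability governed by its current weight. The weights of later vertices are then set to zero or increased, so that each weight is a martingale. The difficulty is to show that little is lost through weights that grow too large. In~\cite{ADN,DLMVY,YZ} this is done by bounding the second moment of a weight, which requires tracking products of neighboring weights through the process. In~\cite{KLW} it is done by a change of measure and further martingale estimates.

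We keep the scan but dispense with the weights. Consider first a graph. All our coins show $1$ with the same small probability $p$. Each vertex is either \emph{free} or not, and a free vertex is selected if its own coin shows $1$. To decide whether $v$ is free, we list the coins of its free earlier neighbors, and then truncate the list, or pad it with new flips, \emph{to have length exactly $m$}. The vertex $v$ is free if the list is all zeros. Thus every vertex is free with probability $(1-p)^m$ and selected with probability $q=p(1-p)^m$. Discarding the vertices whose lists were truncated leaves an independent set.

When the girth is at least $5$, two earlier neighbors of $v$ never use the same flip. \emph{Which} flips they use depends on the history in a complicated way. However, each uses a fixed number of flips and commits to each one before it is made, so the \emph{values} they see are independent. The number of free earlier neighbors of $v$ is therefore binomial, with mean at most $dq/p$. Since $m\approx\log(1/q)/p$, truncation is rare as long as $dq$ is somewhat smaller than $\log(1/q)$. This permits $q\approx(\log d)/d$. For hypergraphs the condition becomes $dq^r<\log(1/q)$, which permits $q\approx a$.

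Several ingredients are borrowed. For $k\ge3$ we react to an edge only on reaching its penultimate vertex, as in~\cite{DLMVY,YZ}. The padding is a form of the equalizing coin flips used in the nibble method (see~\cite{MR}). The independence argument is the principle of deferred decisions, in a form close to Doob's optional skipping theorem~\cite{Doob,SYY}. What we add is the use of lists of a fixed length, which makes that principle applicable.

\subsection{Lower bound}

As in~\cite{ADN,DLMVY}, each vertex attaches to $d$ random tuples of earlier vertices, we delete short cycles in the manner of Erd\H{o}s~\cite{Erdos}, and we apply~\eqref{eq: dual}. Those papers use uniform attachment and harmonic weights. The analysis in~\cite{DLMVY} then needs an asymptotically tight first-moment calculation, based on a quadratic inequality from~\cite{ADN}, as well as a matrix-norm estimate to count cycles.

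We instead use a bounded number of rapidly growing layers, each of weight $1$, and let a new vertex choose among earlier vertices \emph{in proportion to their weights}. If an independent set holds at least an $a$-fraction of the weight so far, then at most about a fraction $(1-a^r)^d<a$ of the next layer can be added to it. Its share of the weight therefore cannot stay much above $a$. Each layer is so much larger than its predecessors that we can afford a union bound over all of their subsets.

Random graphs with layers of very different sizes and equal weights were used to bound $\chi_f$ from below by Janzer, Steiner, and Sudakov~\cite{JSS} and by Steiner~\cite{Steiner}. Related layered constructions go back to Zykov~\cite{Zykov} and to Pyber, R\"odl, and Szemer\'edi~\cite{PRS}. Here it is the weight-proportional attachment rule that produces the sharp constant.

\section{Fractional colorings from lists of coin flips}\label{section: upper}

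Theorem~\ref{thm: main}\ref{item: ub} follows from an exact description of the inclusion probabilities in Algorithm~\ref{alg} below.

\begin{proposition}\label{prop: exact}
Let $\cH$ be a $k$-uniform uncrowded hypergraph with a vertex ordering. Let $p\in(0,1)$ and $m\in\N$, and put $q\coloneqq p(1-p)^m$. Then Algorithm~\ref{alg} returns an independent set $I$ such that
\[
\pr(v\in I)=q\cdot\pr\bigl(\Bin(|E_v|,\,q^r/p)\le m\bigr)\qquad\text{for all }v\in V(\cH).
\]
\end{proposition}

We first choose the parameters and deduce the upper bound.

\begin{proof}[Proof of Theorem~\ref{thm: main}\ref{item: ub}]
Order the vertices so that $|E_v|\le d$ for all $v$. Fix $p\in\{1/2,1/4,1/8,\dots\}$ with $(1-p)^4\ge1/(1+\eps)$. As $d\to\infty$ we have $a\to0$, so for large $d$ there is an $m\in\N$ for which $q=p(1-p)^m$ satisfies
\[
(1-p)^3a<q\le(1-p)^2a.
\]
Note that $m=\Theta(\log d)$. Since $\log(1/a)=(1+o(1))(\log d)/r=(1+o(1))\,da^r$, we have
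\[
\frac{mp}{1-p}\ge m\log\frac1{1-p}=\log\frac pq=(1+o(1))\,da^r.
\]
Hence, for large $d$ and any vertex $v$, the variable $X\sim\Bin(|E_v|,q^r/p)$ satisfies
\[
\Var(X)\le\E[X]\le\frac{(1-p)^2da^r}{p}\le(1-p+o(1))\,m\le(1-p/2)\,m.
\]
By Chebyshev's inequality, $\pr(X>m)\le4/(p^2m)\le p$ for large $d$. Proposition~\ref{prop: exact} now gives
\[
\pr(v\in I)\ge(1-p)q\ge(1-p)^4a\ge\frac a{1+\eps}\ge(1-\eps)a,
\]
and so $\chi_f(\cH)\le(1+\eps)/a$. The ordering can be found in polynomial time by repeatedly removing a vertex of minimum degree. The algorithm then takes $O(nd)$ steps, and each of its flips needs $O(1)$ fair random bits.
\end{proof}

\subsection{Proof of Proposition~\ref{prop: exact}}

A \emph{flip} is a new $\Ber(p)$ bit, independent of everything before it.

\begin{algo}\label{alg}
The input is $\cH$ with its vertex ordering, together with $p$ and $m$.
\begin{enumerate}[label=(\Alph*),itemsep=3pt]
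\item \textbf{Initialize:} Give each vertex $u$ an empty list $L_u$.
\item \textbf{Iterate:} For each vertex $u$ in order:
\begin{enumerate}[label=(\Roman*),ref=(\Roman*),itemsep=2pt]
\item\label{step: pad} Append flips to $L_u$ until it has $m$ entries. Call $u$ \emph{free} if all $m$ entries are $0$.
\item\label{step: threat} If $u$ is free, mark as a \emph{threat} every edge whose penultimate vertex is $u$ and whose first $k-2$ vertices have been selected.
\item\label{step: flip} Make a flip $\xi_u$, and \emph{select} $u$ if $u$ is free and $\xi_u=1$. For each threat just marked, append $\xi_u$ to the list of its final vertex, unless that list already has $m$ entries.
\end{enumerate}
\item \textbf{Output:} Return the set $I$ of selected vertices $v$ for which $E_v$ contains at most $m$ threats.
\end{enumerate}
\end{algo}

The set $I$ is independent. Indeed, suppose that it contains an edge $e$, with penultimate vertex $u$ and final vertex $v$. All vertices of $e$ were selected, so $e$ is a threat and $\xi_u=1$. As $E_v$ contains at most $m$ threats, there was room for $\xi_u$ in $L_v$. But then $v$ is not free, a contradiction.

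Now fix a vertex $v$, and let $U\coloneqq\bigcup_{e\in E_v}(e\setminus\{v\})$.

\begin{lemma}\label{lemma: iid}
The $(m+1)|U|$ bits consisting of $\xi_u$ and the $m$ entries of $L_u$, for $u\in U$, are mutually independent, and each has distribution $\Ber(p)$.
\end{lemma}

\begin{proof}
Imagine that each $u\in U$ stores its bits in $m+1$ \emph{cells}. Every cell is filled exactly once, with the outcome of a flip. Because Step~\ref{step: threat} precedes Step~\ref{step: flip}, the cells that a flip will fill are known before it is made.

We claim that no flip fills two cells. This is clear for the flips in Step~\ref{step: pad}. A flip $\xi_x$ can fill a cell of $u$ only if $x=u$ or $x$ is the penultimate vertex of an edge in $E_u$. By linearity, it fills at most one cell of $u$. Suppose that it fills cells of two distinct vertices $u,u'\in U$. Then $u$ and $u'$ are joined by a path of one or two edges from $E_u\cup E_{u'}$, and these edges lie entirely before $v$. They are also joined by a path of one or two edges from $E_v$, whose middle vertex, if there is one, is $v$. The two paths form a cycle of length at most $4$, a contradiction.

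We may therefore run the algorithm as follows. Draw in advance an independent $\Ber(p)$ bit for each cell, and keep it hidden. Whenever the next flip is due to fill a cell, reveal the bit of that cell and use it as the outcome. Make all other flips as usual. At each flip, the past outcomes determine which bit is used, and that bit has not been examined before, so it is $\Ber(p)$ conditionally on the past. Hence this run has the same distribution as the original one. In this run, the cells end up holding the independent bits drawn in advance.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: exact}]
By linearity, the sets $e\setminus\{v\}$ with $e\in E_v$ partition $U$. Let $P$ be the set of penultimate vertices of these edges, and expose all the bits in Lemma~\ref{lemma: iid} except for $\xi_u$ with $u\in P$. An edge $e\in E_v$ is a threat precisely when its penultimate vertex is free and its first $k-2$ vertices are selected. This event is determined by the exposed bits at the vertices of $e\setminus\{v\}$, and by the lemma it has probability $(1-p)^mq^{k-2}=q^r/p$, independently for different $e$. Thus the number $X$ of threats in $E_v$ has distribution $\Bin(|E_v|,q^r/p)$.

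Condition on the exposed bits. The list $L_v$ then consists of the bits $\xi_u$ for a known sequence of distinct vertices $u\in P$, followed by the flips made in Step~\ref{step: pad} at $v$. By the lemma, its $m$ entries and $\xi_v$ are still independent $\Ber(p)$ bits. So $v$ is selected with conditional probability $q$, whatever the exposed bits are. It follows that $\pr(v\in I)=q\cdot\pr(X\le m)$.
\end{proof}

\section{Lower bound on \texorpdfstring{$\chi_f$}{the fractional chromatic number} from a layered construction}\label{section: lower}

We turn to Theorem~\ref{thm: main}\ref{item: lb}. Fix $k$, $\eps$, $g$, and any integer $d>e^r$. Then $0<a<1$ and
\begin{equation}\label{eq: gap}
(1-a^r)^d\le e^{-da^r}=d^{-1/r}<a.
\end{equation}
Put $\delta\coloneqq a-(1-a^r)^d\in(0,1)$ and $C\coloneqq\lceil\delta^{-2}\rceil\ge2$, and fix an integer $T\ge2$ so large that
\begin{equation}\label{eq: T}
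\frac{T-1}{aT+1}\ge\frac{1-\eps}{a}.
\end{equation}
All of these quantities stay fixed while a further integer parameter $N$ tends to infinity.

\begin{definition}
Let $V$ be the union of disjoint \emph{layers} $V_1,\dots,V_T$ with $|V_t|=C^tN$, and write $V_{\le t}\coloneqq V_1\cup\dots\cup V_t$. Give each $u\in V_t$ the weight $w(u)\coloneqq1/|V_t|$, so that $w(V_{\le t})=t$. For $1\le t<T$, each $v\in V_{t+1}$ makes $dr$ \emph{draws} from $V_{\le t}$, each equal to $u$ with probability $w(u)/t$. All draws are independent. The draws of $v$ are grouped, in order, into $d$ tuples of length $r$.

The hypergraph $\cG$ on $V$ has an edge $\{u_1,\dots,u_r,v\}$ for each tuple $(u_1,\dots,u_r)$ of each vertex $v$. The multigraph $M$ on $V$ has one edge for each draw, joining the vertex that made it to the vertex drawn.
\end{definition}

Note that $|V_{\le t}|\le2|V_t|$ and that every vertex has weight at most $1/N$. Repeated draws may give $\cG$ edges of size less than $k$. To remove these along with the short cycles, we count two parallel edges of $M$ as a cycle of length $2$. We need two lemmas.

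\begin{lemma}\label{lemma: light}
With probability $1-o_N(1)$, every independent set $I$ of $\cG$ has $w(I)\le aT+1$.
\end{lemma}

\begin{lemma}\label{lemma: cycles}
Let $R$ be the set of vertices that lie on a cycle of $M$ of length at most $2g$. With probability $1-o_N(1)$, we have $w(R)\le1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm: main}\ref{item: lb}]
Take $N$ large, fix an outcome in which both conclusions hold, and let $\cH$ be the subhypergraph of $\cG$ induced by $V\setminus R$. A vertex outside $R$ has no repeated draw, so $\cH$ is $k$-uniform. Ordering the vertices layer by layer shows that it is $d$-degenerate.

Each edge of $\cH$ is the vertex set of the star in $M$ formed by the draws of its tuple, and different edges give edge-disjoint stars. Given an $\ell$-cycle of $\cH$, join each $x_i$ to $x_{i+1}$ by the path of length at most $2$ in the star of $e_i$. The result is a closed trail in $M-R$ of length at most $2\ell$, which contains a cycle. By the definition of $R$, this forces $\ell>g$.

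Finally, $w(V(\cH))\ge T-1$, and independent sets of $\cH$ are independent in $\cG$. So~\eqref{eq: dual} and~\eqref{eq: T} give
\[
\chi_f(\cH)\ge\frac{T-1}{aT+1}\ge\frac{1-\eps}{a}.
\]
Adding isolated vertices gives an example of every order $n\ge|V(\cH)|$.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{lemma: light}]
Let $1\le t<T$, and let $S\subseteq V_{\le t}$ be a fixed set with $w(S)\ge at$. Let $A_t(S)$ consist of the vertices in $V_{t+1}$ none of whose tuples lies entirely in $S$. The vertices of $V_{t+1}$ belong to $A_t(S)$ independently, each with probability
\[
\bigl(1-(w(S)/t)^r\bigr)^d\le(1-a^r)^d=a-\delta.
\]
By~\eqref{eq: hoeffding}, the probability that $w(A_t(S))>a$ is at most $e^{-2\delta^2|V_{t+1}|}\le e^{-2|V_t|}$. For each $t$ there are at most $4^{|V_t|}$ sets $S$. Hence, with probability at least $1-T(4/e^2)^N=1-o_N(1)$, we have $w(A_t(S))\le a$ for all such $t$ and $S$.

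Suppose that this holds. Let $I$ be independent in $\cG$, and put $I_t\coloneqq I\cap V_{\le t}$. We show by induction that $w(I_t)\le at+1$, which is clear for $t=1$. If $w(I_t)<at$, then $w(I_{t+1})<at+1$, since each layer has weight $1$. If $w(I_t)\ge at$, then independence gives $I\cap V_{t+1}\subseteq A_t(I_t)$, and so $w(I_{t+1})\le w(I_t)+a\le a(t+1)+1$. The case $t=T$ is the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma: cycles}]
An $\ell$-cycle of $M$ is specified by its sequence of vertices and, for each of its edges, the index of the draw by which the endpoint in the later layer chose the other endpoint. There are at most $(dr|V|)^\ell$ possibilities. Each prescribes the values of $\ell$ distinct draws, and so occurs with probability at most $N^{-\ell}$. Since $|V|\le2C^TN$,
\[
\E[w(R)]\le\frac{\E[|R|]}{N}\le\frac1N\sum_{\ell=2}^{2g}\ell\,\bigl(2drC^T\bigr)^\ell=o_N(1).
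\]
The lemma follows from Markov's inequality.
\end{proof}

\section{Concluding remarks}\label{section: remarks}

The lists in Algorithm~\ref{alg} need not all have the same length. Suppose that $\cH$ is $k$-uniform and uncrowded, with large minimum degree. Order its vertices by nonincreasing degree, and give $v$ the parameters $m_v$ and $q_v$ that the proof of Theorem~\ref{thm: main}\ref{item: ub} assigns to $d=\deg(v)$. Then $q_u\le q_v$ whenever $u$ precedes $v$. The proof of Lemma~\ref{lemma: iid} is unaffected, and the edges $e\in E_v$ are threats independently, with probabilities $p^{-1}\prod_{u\in e\setminus\{v\}}q_u\le q_v^r/p$. The same application of Chebyshev's inequality gives $\pr(v\in I)\ge(1-\eps)a_{k,\deg(v)}$ for all $v$. This recovers the degree-sequence bound of~\cite{DLMVY}, and the fixed-error form of the local-demand theorem proved there.

Two features of the earlier proofs, neither of them part of Theorem~\ref{thm: main}, are not reproduced here. Lemma~\ref{lemma: iid} uses the absence of $3$-cycles, so it does not cover the larger classes treated in~\cite{ADN,YZ,KLW}. Also, for fixed $k$, $\eps$, and $g$, the order of our examples is at least exponential in a power of $d$, whereas the graphs in~\cite{ADN} can have order polynomial in $d$.

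Finally, the construction in Section~\ref{section: lower} works for any $a\in(0,1)$ with $(1-a^r)^d<a$. Let $\rho_{k,d}$ be the unique root of $(1-\rho^r)^d=\rho$ in $(0,1)$. Letting $a$ decrease to $\rho_{k,d}$ and $\eps$ to $0$ shows that, for all $d\ge1$ and $g\ge2$, the supremum of $\chi_f$ over $k$-uniform $d$-degenerate hypergraphs of girth at least $g$ is at least $1/\rho_{k,d}$. For $k=2$ and $d=1$ this gives $2$, the correct value for forests.

\begin{problem}
For fixed $k$ and $d$, does this supremum tend to $1/\rho_{k,d}$ as $g\to\infty$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AKPSS} M.~Ajtai, J.~Koml\'os, J.~Pintz, J.~Spencer, and E.~Szemer\'edi, \emph{Extremal uncrowded hypergraphs}, J. Combin. Theory Ser. A \textbf{32} (1982), 321--335.

\bibitem{ADN} P.~Allen, A.~Dhawan, and J.~A. Noel, \emph{Sharp bounds for the fractional chromatic number of high-girth $d$-degenerate graphs}, arXiv:2607.26271 (2026).

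\bibitem{AKS} N.~Alon, M.~Krivelevich, and B.~Sudakov, \emph{Coloring graphs with sparse neighborhoods}, J. Combin. Theory Ser. B \textbf{77} (1999), 73--82.

\bibitem{Dhawan} A.~Dhawan, \emph{Fractional coloring via entropy}, arXiv:2603.17730 (2026).

\bibitem{DLMVY} A.~Dhawan, L.~Li, A.~Methuku, M.-Q. Vo, and K.~Yuan, \emph{Random independent sets in uncrowded hypergraphs}, arXiv:2610.08707 (2026).

\bibitem{DMV} A.~Dhawan, A.~Methuku, and M.-Q. Vo, \emph{List coloring uncrowded hypergraphs at the shattering threshold}, arXiv:2606.18048 (2026).

\bibitem{Doob} J.~L. Doob, \emph{Note on probability}, Ann. of Math. \textbf{37} (1936), 363--367.

\bibitem{Erdos} P.~Erd\H{o}s, \emph{Graph theory and probability}, Canad. J. Math. \textbf{11} (1959), 34--38.

\bibitem{Hoeffding} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

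\bibitem{JSS} B.~Janzer, R.~Steiner, and B.~Sudakov, \emph{Chromatic number and regular subgraphs}, arXiv:2410.02437 (2024).

\bibitem{Kim} J.~H. Kim, \emph{On Brooks' theorem for sparse graphs}, Combin. Probab. Comput. \textbf{4} (1995), 97--132.

\bibitem{KLW} P.~Kuang, J.~Lin, and Y.~Wang, \emph{Dense induced bipartite subgraphs under local sparsity}, arXiv:2611.26277 (2026).

\bibitem{MS} A.~Martinsson and R.~Steiner, \emph{Random independent sets in triangle-free graphs}, Forum Math. Sigma \textbf{13} (2025).

\bibitem{MR} M.~Molloy and B.~Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.

\bibitem{PRS} L.~Pyber, V.~R\"odl, and E.~Szemer\'edi, \emph{Dense graphs without $3$-regular subgraphs}, J. Combin. Theory Ser. B \textbf{63} (1995), 41--54.

\bibitem{Shearer} J.~B. Shearer, \emph{A note on the independence number of triangle-free graphs}, Discrete Math. \textbf{46} (1983), 83--87.

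\bibitem{SYY} G.~Simons, Y.-C. Yao, and L.~Yang, \emph{Doob, Ignatov and optional skipping}, Ann. Probab. \textbf{30} (2002), 1933--1958.

\bibitem{Steiner} R.~Steiner, \emph{Fractional chromatic number vs.\ Hall ratio}, arXiv:2411.16465 (2024).

\bibitem{YZind} J.~Yu and J.~Zhang, \emph{On independent sets in uncrowded uniform hypergraphs}, arXiv:2606.18171 (2026).

\bibitem{YZ} J.~Yu and J.~Zhang, \emph{Random independent sets in triangle-free and linear Berge-$C_4$-free hypergraphs}, arXiv:2610.06499 (2026).

\bibitem{Zykov} A.~A. Zykov, \emph{On some properties of linear complexes} (in Russian), Mat. Sbornik \textbf{24} (1949), 163--188.

\end{thebibliography}

\end{document}
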